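\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algo}{Algorithm}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Xr}{X^{\rm ref}}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title[The continuous time limit of the EnKF]{A short proof of the continuous time limit of the Ensemble Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Stannat proved that, for bounded Lipschitz coefficients, the Ensemble Kalman Filter with stepsize $h$ converges to the Ensemble Kalman--Bucy Filter, with an exponentially weighted mean-square error of order $h^{2\gamma}$ for every $\gamma<\frac12$. We give a short proof in which the weight is the survival probability of a killed process. It needs no stepsize-uniform bound on the discrete filter. It also places the supremum over time inside the expectation and removes the fourth moment assumption on the initial ensemble. The same argument covers the deterministic variant of the filter, for which we show that the order $h$ holds on the grid but fails for the supremum over all times.
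\end{abstract}

\maketitle

\section{Introduction}

\noindent
The purpose of this paper is a short derivation of the continuous time limit of the Ensemble Kalman Filter (EnKF). The filter tracks a $d$-dimensional signal
\begin{equation}\label{signal}
\dd \Xr_t=f(\Xr_t)\,\dd t+Q^{\frac12}\dd W_t
\end{equation}
from the $p$-dimensional observations
\begin{equation}\label{obs}
\dd Y_t=g(\Xr_t)\,\dd t+C^{\frac12}\dd V_t
\end{equation}
by means of $M$ interacting particles. In the algorithm of \cite{BLE}, the particles are alternately moved by the model and corrected with randomly perturbed data. Letting the stepsize $h$ tend to zero leads formally (see \cite{KLS}) to the Ensemble Kalman--Bucy Filter
\begin{equation}\label{EnKBF}
\dd X^{(i)}_t=f(X^{(i)}_t)\,\dd t+Q^{\frac12}\dd W^{(i)}_t+K_t\big(\dd Y_t+C^{\frac12}\dd V^{(i)}_t-g(X^{(i)}_t)\,\dd t\big).
\end{equation}
Here $K_tC$ is the empirical covariance of the particles with their images under $g$. The gain $K_t$ is not a globally Lipschitz function of the ensemble, so the usual convergence theorem for the Euler scheme does not apply.

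\smallskip\noindent
After a scalar model problem had been treated in \cite{BSW}, Lange and Stannat \cite{LS} justified the limit for bounded Lipschitz $f$ and $g$. Their main result, \cite[Theorem 4.1]{LS}, bounds the mean-square error with weight $\exp(-\int_0^t2L(s)\,\dd s)$ by $O(h^{2\gamma})$, where $L$ is an affine function of the spread of \eqref{EnKBF}. The proof embeds the algorithm in a continuous process and applies It\^o's formula to the squared error. The remainder is controlled by second and fourth moment estimates for the discrete ensemble that are uniform in $h$. Later papers treat square root filters \cite{LS2}, unbounded coefficients \cite{La} and ensemble Kalman inversion \cite{BSWW}. The last two localize with stopping times that confine both the scheme and its limit, and then estimate the probability of stopping.

\smallskip\noindent
Our proof of the theorem of Lange and Stannat rests on two observations. First, the discrete and continuous gains can be compared with a constant that involves the spread of the continuous ensemble only (Lemma \ref{gain}). Second, the weight is the probability of surviving when the process is killed at rate $2L$. If the rate is large enough, Doob's inequality bounds the error up to the killing time by half of itself, plus the initial error and the oscillation of the limit over one step (Lemma \ref{kill}). The embedding, the It\^o expansion and the uniform moment estimates for the algorithm are then not needed. The one remaining ingredient is the textbook increment bound for an equation with linear growth.

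\smallskip\noindent
Several ingredients are borrowed. The weight is that of \cite{LS}, and such integrating factors are studied in general in \cite{HJ}. Lemma \ref{gain} sharpens \cite[Lemma 5.1]{LS}, which has an additional term containing the discrete spread. The decomposition of the error at the grid points is used in \cite{La}, and in \cite{LS} for the modified filter below. Lemma \ref{kill} is a stochastic Gronwall lemma, compare \cite{Sch} and \cite[Lemma 2.11]{DGL}. Its proof averages the familiar argument of stopping when $\int_0^tL$ reaches a given level.

\smallskip\noindent
The paper \cite{LS} also considers a \emph{modified formulation}, taken from \cite{dWRS}, in which deterministic terms replace the noises $W^{(i)}$ and $V^{(i)}$ of the \emph{classical formulation} \eqref{EnKBF}. Our argument covers it as well. The statement \cite[Theorem 4.4]{LS} needs a correction, however: the order $h$ claimed there holds on the grid, but not for the supremum over all times. All statements and numbers quoted from \cite{LS} refer to the arXiv version of January 2019.

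\medskip\noindent
Sections \ref{setting} and \ref{algos} fix the notation and the algorithms. The results are stated in Section \ref{results} and proved in Section \ref{proofs}. Appendix \ref{appA} contains the increment bound. Appendix \ref{appB} is needed only for the modified formulation.

\section{Setting}\label{setting}

\noindent
The maps $f:\R^d\to\R^d$ and $g:\R^d\to\R^p$ are bounded and Lipschitz, and the matrices $Q$ and $C$ are symmetric positive definite. We fix $M\ge2$ and $T>0$, and put
\[
h=T/N,\qquad t_k=kh,\qquad I_k=[t_{k-1},t_k),\qquad \nu(t)=\lfloor t/h\rfloor,\qquad \eta(t)=t_{\nu(t)}.
\]

\noindent
An ensemble is a matrix $x=[x^{(1)},\dots,x^{(M)}]\in\R^{d\times M}$. The maps $f$ and $g$ act column by column, and a vector added to a matrix is added to every column. We write $|\cdot|$ for the Frobenius norm, so that $|x|^2=\sum_i|x^{(i)}|^2$, and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. Let $J=\Id-\frac1M\mathbf 1\mathbf 1^T$ be the centering matrix, let $\Pi=J/\sqrt{M-1}$, and set
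\[
S(x)=x\Pi,\qquad G(x)=g(x)\Pi,\qquad P(x)=S(x)S(x)^T,\qquad \cV(x)=|S(x)|^2 .
\]
Thus $P$ is the ensemble covariance and $\cV=\operatorname{tr}P$ is the spread. The map $S$ is linear with $|S(x)|\le|x|$, and $G$ is bounded and Lipschitz.

\smallskip\noindent
The standard Brownian motions $W,V,W^{(i)},V^{(i)}$ are independent of each other and of the initial data. These data consist of $\Xr_0$ and the initial ensembles $X_0$ and $X^a_0$ of the continuous and the discrete filter. Only $X_0^a$ may depend on $h$. We put $\bW=[W^{(1)},\dots,W^{(M)}]$ and $\bV=[V^{(1)},\dots,V^{(M)}]$, and write $\Delta_k$ for the increment from $t_{k-1}$ to $t_k$. With $y_t=g(\Xr_t)$, the algorithms receive the data
\[
\Delta Y_k=\int_{I_k}y^h_t\,\dd t+C^{\frac12}\Delta_kV .
\]
Here either $y^h=y$, which gives the true increments of \eqref{obs}, or $y^h_t=g(\xi_{\nu(t)})$, where $(\xi_k)$ is the Euler--Maruyama scheme for \eqref{signal} with $\xi_0=\Xr_0$. Both choices occur in \cite{LS}, and we allow both.

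\smallskip\noindent
Constants $c$ may change from line to line and depend only on $f,g,Q,C,M,T$ and their subscripts. For a continuous local martingale $Z$ with $Z_0=0$, we denote by $\langle Z\rangle$ the sum of the quadratic variations of its entries. We use the Burkholder--Davis--Gundy inequality $\E\sup_{t\le\tau}|Z_t|^q\le c_q\E\langle Z\rangle_\tau^{q/2}$ for stopping times $\tau$ and $q\ge2$, with Doob's constant $c_2=4$; see \cite{RY}.

\section{Ensemble Kalman Filter algorithms}\label{algos}

\noindent
For $h\ge0$ the Kalman gain of an ensemble $x$ is
\[
K_h(x)=S(x)\Gamma_h(x),\qquad \Gamma_h(x)=G(x)^T\big(C+hG(x)G(x)^T\big)^{-1}.
\]

\subsection{The classical formulation}

\begin{algo}\label{algC}
For $k=1,\dots,N$, the forecast and the update are
\begin{align*}
X^f_k&=X^a_{k-1}+hf(X^a_{k-1})+Q^{\frac12}\Delta_k\bW,\\
X^a_k&=X^f_k+K_h(X^f_k)\big(\Delta Y_k+C^{\frac12}\Delta_k\bV-hg(X^f_k)\big).
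\end{align*}
\end{algo}

\noindent
With $B=V+\bV$, the system \eqref{EnKBF} reads
\begin{equation}\label{classical}
\dd X_t=f(X_t)\,\dd t+Q^{\frac12}\dd\bW_t+K_0(X_t)\big((y_t-g(X_t))\,\dd t+C^{\frac12}\dd B_t\big).
\end{equation}
Its coefficients are locally Lipschitz and of linear growth by Lemma \ref{gain} below, so it has a unique global strong solution.

\subsection{The modified formulation}

For invertible $P(x)$ put
\[
\tilde f(x)=f(x)+\tfrac12QP(x)^{-1}xJ,\qquad \tilde g(x)=g(x)-\tfrac12g(x)J .
\]

\begin{algo}\label{algM}
For $k=1,\dots,N$, the forecast and the update are
\[
X^f_k=X^a_{k-1}+h\tilde f(X^a_{k-1}),\qquad
X^a_k=X^f_k+K_h(X^f_k)\big(\Delta Y_k-h\tilde g(X^f_k)\big).
\]
\end{algo}

\noindent
With $B=[V,\dots,V]$, the corresponding equation is
\begin{equation}\label{modified}
\dd X_t=\tilde f(X_t)\,\dd t+K_0(X_t)\big((y_t-\tilde g(X_t))\,\dd t+C^{\frac12}\dd B_t\big).
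\end{equation}
Lemma \ref{cov} shows that the equation and, for small $h$, the algorithm are well defined up to time $T$.

\section{The continuous time limit}\label{results}

\noindent
In both formulations we write $\cV_t=\cV(X_t)$ for the spread of the continuous ensemble. The main result is the following.

\begin{theorem}\label{thmC}
Consider Algorithm \ref{algC} and equation \eqref{classical}. There is a constant $\lambda>0$, depending only on $f,g,Q,C,M,T$, such that the continuous process $L(t)=\lambda(1+\cV_t)$ satisfies, for every $\gamma\in(0,\frac12)$,
\begin{equation}\label{main}
\E\Big[\sup_{t\in[0,T]}e^{-\int_0^t2L(s)\dd s}\,|X^a_{\nu(t)}-X_t|^2\Big]\le 12\,\E|X_0^a-X_0|^2+c_\gamma\,(1+\E\cV_0)\,h^{2\gamma}.
\end{equation}
With the supremum outside the expectation, the endpoint rate holds:
\begin{equation}\label{endpoint}
\sup_{t\in[0,T]}\E\Big[e^{-\int_0^t2L(s)\dd s}\,|X^a_{\nu(t)}-X_t|^2\Big]\le 12\,\E|X_0^a-X_0|^2+c\,(1+\E\cV_0^2)\,h .
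\end{equation}
\end{theorem}

\noindent
Theorem 4.1 of \cite{LS} assumes that
\begin{equation}\label{hyp}
\E|X_0^a-X_0|^2\in O(h^{2\gamma}),\qquad \E\cV(X_0^a)<\infty,
\end{equation}
and in addition that $\E\cV(X_0^a)^2<\infty$. It concludes that the left side of \eqref{endpoint} is $O(h^{2\gamma})$ for some continuous process $L$. Since $\cV_0\le2\cV(X_0^a)+2|X_0^a-X_0|^2$, condition \eqref{hyp} gives $\E\cV_0<\infty$. Hence \eqref{main} contains that theorem, without its last assumption. As in \cite{LS}, the process $L$ is affine in $\cV_t$ and does not depend on $h$. We also recover \cite[Corollary 4.2]{LS}.

\begin{corollary}\label{cor}
If \eqref{hyp} holds and $\E\,e^{2\delta\int_0^TL(s)\dd s}<\infty$ for some $\delta>0$, then
\[
\E\sup_{t\in[0,T]}|X^a_{\nu(t)}-X_t|^{\frac{2\delta}{1+\delta}}\in O\big(h^{2\gamma\frac{\delta}{1+\delta}}\big).
\]
\end{corollary}

\begin{proof}
With $w_T=e^{-\int_0^T2L(s)\dd s}$, H\"older's inequality bounds the left side by
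\[
\Big(\E\Big[w_T\sup_t|X^a_{\nu(t)}-X_t|^2\Big]\Big)^{\frac{\delta}{1+\delta}}\big(\E\,w_T^{-\delta}\big)^{\frac1{1+\delta}} .
\]
The weight decreases in time, so \eqref{main} applies to the first factor.
\end{proof}

\noindent
In the modified formulation no weight is needed.

\begin{theorem}\label{thmM}
Consider Algorithm \ref{algM} and equation \eqref{modified}. Suppose that almost surely $P(X_0)\ge\epsilon\,\Id$, $P(X_0^a)\ge\epsilon\,\Id$ and $\cV_0\le1/\epsilon$, for some $\epsilon>0$ independent of $h$. Then, for all sufficiently small $h$,
\begin{align}
\E\max_{k\le N}|X^a_k-X_{t_k}|^2+\sup_{t\in[0,T]}\E|X^a_{\nu(t)}-X_t|^2&\le c_\epsilon\big(\E|X_0^a-X_0|^2+h\big),\label{modgrid}\\
\E\sup_{t\in[0,T]}|X^a_{\nu(t)}-X_t|^2&\le c_\epsilon\big(\E|X_0^a-X_0|^2+h\log\tfrac1h\big).\label{modsup}
\end{align}
If $X_0$ is deterministic and $K_0(X_0)\neq0$, the left side of \eqref{modsup} is not $O(h)$.
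\end{theorem}

\noindent
This differs from \cite[Theorem 4.4]{LS} in two respects. First, the bound on $\cV_0$ is not displayed in that statement, although its proof uses it. Second, that statement claims the order $h$ for the left side of \eqref{modsup}. By the last assertion this fails already for $d=p=1$, $M=2$, $g=\tanh$ and $X_0=X_0^a=[1,-1]$. The logarithm is the well-known one in the modulus of continuity of an It\^o process, see \cite{FN}.

\section{Proofs of Theorem \ref{thmC} and Theorem \ref{thmM}}\label{proofs}

\subsection{Preliminaries}

The first lemma compares the gains. The point is that $S(x')$ does not appear in the bound.

\begin{lemma}\label{gain}
For all ensembles $x,x'$ and all $h\in[0,T]$,
\[
|K_h(x)|\le c\,|S(x)|,\qquad |K_h(x')-K_0(x)|\le c\,\big(1+|S(x)|\big)\big(|x'-x|+h\big).
\]
\end{lemma}

\begin{proof}
Since $G$ is bounded and $C+hGG^T\ge C$, the matrix $(C+hGG^T)^{-1}$ is bounded and differs from $C^{-1}$ by $-h(C+hGG^T)^{-1}GG^TC^{-1}$, which has norm at most $ch$. Since $G$ is also Lipschitz, we get $|\Gamma_h|\le c$ and $|\Gamma_h(x')-\Gamma_0(x)|\le c(|x'-x|+h)$. It remains to write
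\[
K_h(x')-K_0(x)=S(x'-x)\,\Gamma_h(x')+S(x)\big(\Gamma_h(x')-\Gamma_0(x)\big).\qedhere
\]
\end{proof}

\noindent
The second lemma takes the place of Gronwall's inequality.

\begin{lemma}\label{kill}
Let $Z$ be a continuous local martingale with $Z_0=0$, let $\ell\ge0$ be continuous and adapted, and let $\alpha$ and $r$ be measurable processes. Suppose that the random variables
\[
e_k=e_0+\int_0^{t_k}\alpha_t\,\dd t+Z_{t_k},\qquad 0\le k\le N,
\]
are square integrable, and that
\begin{equation}\label{lip}
|\alpha_t|^2\,\dd t+\dd\langle Z\rangle_t\le\ell_t\big(|e_{\nu(t)}|^2+r_t^2\big)\,\dd t .
\end{equation}
Put $L(t)=3(T+4)\ell_t$ and $w_t=e^{-\int_0^t2L(s)\dd s}$. Then
\begin{equation}\label{killed}
\E\max_{k\le N}w_{t_k}|e_k|^2\le6\,\E|e_0|^2+\E\int_0^T2L(t)\,w_t\,r_t^2\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Take a standard exponential variable $\theta$, independent of everything else, and add it to the filtration at time $0$. Define the stopping times
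\[
\zeta=\inf\Big\{t\in[0,T]:\int_0^t2L(s)\,\dd s\ge\theta\Big\}\quad(\inf\emptyset=\infty),\qquad \tau=\zeta\wedge T,
\]
and let $u=\E\max_{t_k\le\tau}|e_k|^2$, which is finite. Conditionally on everything except $\theta$, the event $\{\zeta>t\}$ has probability $w_t$, so $\zeta$ has density $2L(t)w_t$ on $[0,T]$. The first fact shows that the left side of \eqref{killed} is at most $u$. The two together give
\[
\E\int_0^\tau2L(t)|e_{\nu(t)}|^2\,\dd t=\E\int_0^T2L(t)\,w_t\,|e_{\nu(t)}|^2\,\dd t=\E\big[|e_{\nu(\zeta)}|^2;\,\zeta\le T\big]\le u .
\]
By the Cauchy--Schwarz inequality, Doob's inequality and \eqref{lip},
\begin{align*}
u&\le3\,\E|e_0|^2+3T\,\E\int_0^\tau|\alpha_t|^2\,\dd t+12\,\E\langle Z\rangle_\tau\\
&\le3\,\E|e_0|^2+\E\int_0^\tau L(t)\big(|e_{\nu(t)}|^2+r_t^2\big)\,\dd t\\
&\le3\,\E|e_0|^2+\frac u2+\E\int_0^TL(t)\,w_t\,r_t^2\,\dd t .
\end{align*}
Subtract $u/2$ and multiply by $2$.
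\end{proof}

\subsection{Proof of Theorem \ref{thmC}}\label{proofC}

No constant depends on the initial data, so we may condition on them and assume that they are deterministic. Put $e_k=X^a_k-X_{t_k}$ and
\begin{equation}\label{rho}
\rho_k=h+|\Delta_k\bW|+\sup_{t\in I_k}\big(|X_t-X_{t_{k-1}}|+|y^h_t-y_t|\big).
\end{equation}
Let $r_t=\rho_k$ for $t\in I_k$, and $r_T=0$. These quantities do not involve the discrete filter. By Lemma \ref{incr}, $\|\rho_k\|_q^2\le c_q(1+\cV_0)h$ for all $q\ge2$.

\smallskip\noindent
We work in the filtration $(\mathcal F_t)$ generated by the whole paths of $W$ and $\bW$ and by $V$ and $\bV$ up to time $t$. In it $V$ and $\bV$ are still Brownian motions and $X$ is adapted. The integral against $B$ in \eqref{classical} is unchanged, being the limit of the same Riemann sums. By induction on $k$ and the bound $|K_h(x)|\le c|x|$, both $X^a_{k-1}$ and $X^f_k$ are $\mathcal F_{t_{k-1}}$-measurable and square integrable. Together with Lemma \ref{incr}, this shows that every $e_k$ is square integrable.

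\smallskip\noindent
Subtract \eqref{classical} from Algorithm \ref{algC}. The noise $\bW$ cancels, and we obtain
\[
e_k=e_0+\int_0^{t_k}\alpha_t\,\dd t+Z_{t_k},\qquad Z_t=\int_0^t\beta_s\,C^{\frac12}\dd B_s,
\]
where, for $t\in I_k$,
\begin{align*}
\beta_t&=K_h(X^f_k)-K_0(X_t),\\
\alpha_t&=f(X^a_{k-1})-f(X_t)+\beta_t\big(y^h_t-g(X^f_k)\big)+K_0(X_t)\big(y^h_t-y_t+g(X_t)-g(X^f_k)\big).
\end{align*}
Because $f$ is bounded, $|X^a_{k-1}-X_t|$ and $|X^f_k-X_t|$ are at most $|e_{k-1}|+c\rho_k$. Because $y^h$ and $g$ are bounded, Lemma \ref{gain} and the Lipschitz property of $f$ and $g$ now give
\[
|\alpha_t|+|\beta_t|\le c\,\big(1+|S(X_t)|\big)\big(|e_{k-1}|+\rho_k\big).
\]
Hence \eqref{lip} holds with $\ell_t=c(1+\cV_t)$, and Lemma \ref{kill} yields \eqref{killed} with $L(t)=\lambda(1+\cV_t)$. To pass from the grid to all times, note that
\begin{equation}\label{offgrid}
w_t\,|X^a_{\nu(t)}-X_t|^2\le2w_{\eta(t)}|e_{\nu(t)}|^2+2r_t^2 .
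\end{equation}

\noindent
Since $\int_0^T2L(t)w_t\,\dd t\le1$, it follows from \eqref{killed} and \eqref{offgrid} that the left side of \eqref{main} is at most $12|e_0|^2+4\,\E\max_k\rho_k^2$. With $q=2/(1-2\gamma)$,
\[
\E\max_k\rho_k^2\le\Big(\sum_{k=1}^N\E\rho_k^q\Big)^{2/q}\le c_q\,(T/h)^{2/q}\,(1+\cV_0)\,h=c_\gamma\,(1+\cV_0)\,h^{2\gamma}.
\]
This proves \eqref{main}. For \eqref{endpoint}, use \eqref{killed} and \eqref{offgrid} with $\E r_t^2\le c(1+\cV_0)h$ and with the bound $\E[L(t)r_t^2]\le\|L(t)\|_2\|r_t\|_4^2\le c(1+\cV_0)^2h$ from Lemma \ref{incr}.\qed

\subsection{Proof of Theorem \ref{thmM}}

Constants may now depend on $\epsilon$, and we again condition on the initial data. By Lemma \ref{cov}, $\cV_t\le c$, and $X_t$ and $X^a_k$ stay in a set on which $\tilde f$ is bounded and Lipschitz. The map $\tilde g$ is bounded and Lipschitz everywhere. Section \ref{proofC} therefore applies with $\tilde f,\tilde g$ in place of $f,g$ in the formula for $\alpha_t$, and without $\bW$ and $\bV$. This time $L\le c$ and $w\ge1/c$, so \eqref{killed} and $\E r_t^2\le ch$ give \eqref{modgrid}.

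\smallskip\noindent
For \eqref{modsup} it remains to bound $\omega=\sup_t|X_t-X_{\eta(t)}|$. The drift and the diffusion coefficient of $X$ are bounded. A real continuous local martingale that starts at $0$ and has quadratic variation at most $b$ reaches modulus $a$ with probability at most $2e^{-a^2/(2b)}$; see \cite{RY}. We apply this with $b=ch$ to each entry on each $I_k$ and find $\PP(\omega^2>ch(1+s))\le cNe^{-s}$ for $s\ge0$. Hence $\E\omega^2\le ch(1+\log N)$.

\smallskip\noindent
For the last assertion, the continuity of $X$ gives
\[
2\sup_t|X^a_{\nu(t)}-X_t|\ge\max_{k\le N}|\Delta_kX| .
\]
Fix $n$. The drift is bounded and $K_0(X_t)$ is bounded and continuous, so It\^o's isometry gives $\E|\Delta_kX-K_0(X_0)C^{\frac12}\Delta_kB|^2=o(h)$ for $k\le n$. With independent standard normal vectors $z_1,z_2,\dots$ in $\R^p$, it follows that
\[
\liminf_{h\to0}\frac4h\,\E\sup_t|X^a_{\nu(t)}-X_t|^2\ge M\,\E\max_{k\le n}\big|K_0(X_0)C^{\frac12}z_k\big|^2 .
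\]
If $K_0(X_0)\neq0$, the right side tends to infinity with $n$.\qed

\section{Conclusion and Outlook}

\noindent
In the weighted norm, the error of the EnKF is controlled by the initial error and by the one-step quantities \eqref{rho}, which do not involve the algorithm. This is why no stability analysis of the discrete filter enters the proof of Theorem \ref{thmC}.

\smallskip\noindent
We do not verify the exponential moment condition of Corollary \ref{cor}, so an unconditional polynomial rate for the unweighted mean-square error is not obtained here. Our argument also uses the boundedness of $g$, in Lemma \ref{gain} and in the estimate of $\alpha_t$. For unbounded $g$ we refer to the localized estimates of \cite{La}.

\appendix

\section{Control of the continuous-time processes}\label{appA}

\begin{lemma}\label{incr}
Let the initial data be deterministic and put $m=1+|S(X_0)|$. In the setting of either theorem, for all $q\ge2$ and $k\le N$,
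\[
\Big\|\sup_{t\le T}|X_t-X_0|\Big\|_q\le c_q\,m,\qquad \|\rho_k\|_q\le c_q\,m\sqrt h .
\]
In particular $\|1+\cV_t\|_2\le c(1+\cV_0)$.
\end{lemma}

\begin{proof}
We use the natural filtration of the Brownian motions. The drift and the diffusion coefficient of $X$ are bounded by $c(1+|S(X_t)|)\le c(m+|X_t-X_0|)$. This follows from Lemma \ref{gain}, together with Lemma \ref{cov} in the modified formulation. By the H\"older and Burkholder--Davis--Gundy inequalities, for $0\le a<b\le T$,
\[
\E\sup_{t\in[a,b]}|X_t-X_a|^q\le c_q(b-a)^{\frac q2-1}\int_a^b\big(m^q+\E|X_t-X_0|^q\big)\,\dd t .
\]
The same holds for $X$ stopped on leaving a ball. Taking $a=0$, applying Gronwall's lemma and enlarging the ball, we get the first bound. Taking $[a,b]=[t_{k-1},t_k]$ then bounds the oscillation of $X$ on $I_k$ by $c_qm\sqrt h$ in $L^q$.

The increment $\Delta_k\bW$ and the oscillation of $\Xr$ on $I_k$ have $L^q$-norm at most $c_q\sqrt h$, since $f$ is bounded. It remains to bound $y^h-y$ for Euler data. As $f$ is Lipschitz,
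\[
\|\xi_k-\Xr_{t_k}\|_q\le ch\sum_{j<k}\big(\|\xi_j-\Xr_{t_j}\|_q+c_q\sqrt h\big).
\]
Hence $\|\xi_k-\Xr_{t_k}\|_q\le c_q\sqrt h$ by the discrete Gronwall lemma, and the claim follows because $g$ is Lipschitz.
\end{proof}

\section{Control of the covariance in the modified formulation}\label{appB}

\noindent
Lower bounds of the following kind are proved in \cite{dWRS} and \cite{LS}. The identity at the end of the proof comes from the perturbation theory of pseudo-inverses \cite{We}.

\begin{lemma}\label{cov}
Under the assumptions of Theorem \ref{thmM} and for small $h$, there is $\epsilon'>0$, independent of $h$, such that $X_t$, $t\le T$, and $X^a_k$, $k\le N$, lie in $D=\{x:P(x)\ge\epsilon'\,\Id\}$. Moreover $\cV_t\le c_\epsilon$, and $\tilde f$ is bounded and Lipschitz on $D$.
\end{lemma}

\begin{proof}
Put $A=f\Pi+\frac12QP^{-1}S$ and $H_h=\frac12\Gamma_hG$, so that $0\le H_h\le c\,\Id$. Multiplication by $\Pi$ removes the observations from \eqref{modified} and from Algorithm \ref{algM}. It leaves
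\begin{gather*}
\tfrac{\dd}{\dd t}S(X_t)=A(X_t)-S(X_t)H_0(X_t),\\
S(X^f_k)=S(X^a_{k-1})+hA(X^a_{k-1}),\qquad S(X^a_k)=S(X^f_k)\big(\Id-hH_h(X^f_k)\big).
\end{gather*}
Let $v$ be a unit vector and $s=S^Tv$, so that $|s|^2=v^TPv$. Since $f$ is bounded and $Q>0$, Young's inequality gives
\[
2\langle s,A^Tv\rangle=2\langle s,(f\Pi)^Tv\rangle+v^TQv\ge-c|s|+\lambda_{\min}(Q)\ge-c|s|^2 .
\]
Thus $\frac{\dd}{\dd t}|s|^2\ge-c|s|^2$ along the equation, and each forecast and each update multiplies $|s|^2$ by at least $1-ch$. For $ch\le\frac12$ we may therefore take $\epsilon'=e^{-4cT}\epsilon$. Likewise $\frac{\dd}{\dd t}\cV_t\le2|S(X_t)|\,|f(X_t)\Pi|+\operatorname{tr}Q\le c(1+\cV_t)$, so $\cV_t\le c_\epsilon$.

On $D$, the operator norms of $P^{-1}$ and $P^{-1}S$ are at most $1/\epsilon'$ and $1/\sqrt{\epsilon'}$, and $S^TP^{-1}S$ is an orthogonal projection. For two points of $D$, with matrices $S_1,P_1$ and $S_2,P_2$, expanding the right side verifies
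\[
P_1^{-1}S_1-P_2^{-1}S_2=P_1^{-1}(S_1-S_2)\big(\Id-S_2^TP_2^{-1}S_2\big)-P_1^{-1}S_1(S_1-S_2)^TP_2^{-1}S_2 .
\]
Hence $P^{-1}S$, and with it $\tilde f$, is bounded and Lipschitz on $D$. Finally, the bounds for $X_t$ were derived up to the lifetime of the local solution in $\{P>0\}$. They keep it in $D$ with bounded coefficients, so the lifetime exceeds $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW} D. Bl\"omker, C. Schillings, P. Wacker, \emph{A strongly convergent numerical scheme from ensemble Kalman inversion}, SIAM J. Numer. Anal. 56 (2018), 2537--2562.

\bibitem{BSWW} D. Bl\"omker, C. Schillings, P. Wacker, S. Weissmann, \emph{Continuous time limit of the stochastic ensemble Kalman inversion: strong convergence analysis}, SIAM J. Numer. Anal. 60 (2022), 3181--3215.

\bibitem{BLE} G. Burgers, P. J. van Leeuwen, G. Evensen, \emph{Analysis scheme in the ensemble Kalman filter}, Mon. Weather Rev. 126 (1998), 1719--1724.

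\bibitem{DGL} K. Dareiotis, M. Gerencs\'er, K. L\^e, \emph{Quantifying a convergence theorem of Gy\"ongy and Krylov}, arXiv:2101.12185.

\bibitem{dWRS} J. de Wiljes, S. Reich, W. Stannat, \emph{Long-time stability and accuracy of the ensemble Kalman--Bucy filter for fully observed processes and small measurement noise}, SIAM J. Appl. Dyn. Syst. 17 (2018), 1152--1181.

\bibitem{FN} M. Fischer, G. Nappo, \emph{On the moments of the modulus of continuity of It\^o processes}, Stoch. Anal. Appl. 28 (2010), 103--122.

\bibitem{HJ} M. Hutzenthaler, A. Jentzen, \emph{On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with non-globally monotone coefficients}, arXiv:1401.0295.

\bibitem{KLS} D. T. B. Kelly, K. J. H. Law, A. M. Stuart, \emph{Well-posedness and accuracy of the ensemble Kalman filter in discrete and continuous time}, Nonlinearity 27 (2014), 2579--2603.

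\bibitem{La} T. Lange, \emph{Derivation of Ensemble Kalman--Bucy Filters with unbounded nonlinear coefficients}, arXiv:2012.07572.

\bibitem{LS} T. Lange, W. Stannat, \emph{On the continuous time limit of the Ensemble Kalman Filter}, arXiv:1901.05204 (January 2019); journal version in Math. Comp. 90 (2021), 233--265.

\bibitem{LS2} T. Lange, W. Stannat, \emph{On the continuous time limit of ensemble square root filters}, Commun. Math. Sci. 19 (2021), 1855--1880.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Sch} M. Scheutzow, \emph{A stochastic Gronwall lemma}, arXiv:1304.5424.

\bibitem{We} P.-\AA. Wedin, \emph{Perturbation theory for pseudo-inverses}, BIT 13 (1973), 217--232.

\end{thebibliography}

\end{document}
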